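\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BH}{\mathbb{B}(H)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\n}{\mathrm{n}}

\begin{document}

\title[A fixed point proof of Roydor's theorem]{A fixed point proof of Roydor's theorem on algebras close to injective von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J. Roydor's theorem that a dual operator algebra with a normal virtual diagonal is similar to every injective von Neumann algebra sufficiently close to it. The isomorphism is the fixed point of a strict contraction which preserves both the set of homomorphisms and the set of maps into the target algebra. No operator space theory is used, and the constants obtained are better than the original ones and independent of the diagonal.
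\end{abstract}

\maketitle

\section{Introduction}

R.V. Kadison and D. Kastler \cite{KK} measured the distance $d$ between two operator algebras on a Hilbert space $H$ by the Hausdorff distance between their unit balls, and asked whether close von Neumann algebras are unitarily conjugate. E. Christensen settled the injective case in \cite{C1}, \cite{C2}, and a solution for arbitrary von Neumann algebras is announced in the recent preprint \cite{O}. When one of the algebras is not selfadjoint, unitaries have to be replaced by similarities. This note is about the following result (see Section \ref{Pre} for the notation).

\begin{maintheorem}[J. Roydor, Th. 2 and Th. 5.5 in \cite{R}]\label{T:R}
Let $\M\subset\BH$ be a unital $w^*$-closed algebra with a normal virtual diagonal $u$, and let $\N\subset\BH$ be an injective von Neumann algebra. Assume that $\N\subset^1\M$ and $\M\subseteq^\gamma\N$, where $\gamma<1/(656\Vert u\Vert)$.

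Then $S\M S^{-1}=\N$ for some invertible $S$ which lies in the $w^*$-closed algebra generated by $\M\cup\N$ and satisfies $\Vert S-1\Vert\leq 656\Vert u\Vert\gamma$.
\end{maintheorem}

In particular, this applies with $\gamma=d(\M,\N)$ as soon as $d(\M,\N)<1/(656\Vert u\Vert)$. Since $\Vert u\Vert\geq1$, Theorem \ref{T:R} is contained in the statement that we shall prove:

\begin{maintheorem}\label{T:main}
Let $\M\subset\BH$ be a unital $w^*$-closed algebra, and let $\N\subset\BH$ be an injective von Neumann algebra. Assume that $\N\subset^1\M$ and $\M\subseteq^\gamma\N$, where $\gamma\leq1/32$.

Then $S\M S^{-1}=\N$ for some invertible $S$ which lies in the $w^*$-closed algebra generated by $\M\cup\N$ and satisfies $\Vert S-1\Vert\leq 8\gamma$.
\end{maintheorem}

Our contribution is the proof. That the diagonal of $\M$ is superfluous should be credited to L. Dickson \cite{D}, who showed that an injective von Neumann algebra nearly contained in a $w^*$-closed algebra embeds into it by a similarity close to the inclusion. (We quote this from the abstract of \cite{D}, and make no comparison with the constants or the details of that work.)

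The proof in \cite{R} follows Christensen's three steps: find a normal linear map $V:\N\to\M$ close to the inclusion, perturb it into a homomorphism, and show that this homomorphism is spatial. Most of the work is in the second step. It uses B.E. Johnson's iteration \cite{J2}, which reduces the defect of multiplicativity quadratically at each stage (see also \cite{R0}). To keep the iterates normal, Roydor redoes this iteration with the normal Haagerup tensor product. This requires a near inclusion at all matrix levels, which in turn requires a distance formula for commutants.

All of this can be replaced by one application of Banach's fixed point theorem. A normal virtual diagonal of $\N$ defines a convolution $*$ of linear maps from $\N$ to $\BH$, and we consider
$$\Phi(f)(x)=(V*f)(x)\,\big((V*f)(1)\big)^{-1}.$$
The argument consists of three observations:
\begin{enumerate}[(1)]
\item $\Phi$ is a strict contraction of a ball centered at the inclusion map;
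\item if $f$ takes its values in $\M$, then so does $\Phi(f)$;
\item if $f$ is a normal homomorphism, then $\Phi(f)$ is a conjugate of $f$.
\end{enumerate}
Starting from $V$, the iterates take their values in $\M$. Starting from the inclusion, they are normal homomorphisms. Both sequences have the same limit, which is therefore a normal homomorphism into $\M$. No defect of multiplicativity has to be estimated, and we never need to know whether the first sequence consists of normal maps.

Several ingredients are borrowed. The construction of $V$ (Lemma \ref{L:V}) is Roydor's adaptation of Christensen's first step, and the averaging which intertwines two close representations is classical (see \cite{C1}, \cite{J1} and Proposition 4.1 in \cite{R}). We include proofs of both. Improving an approximate homomorphism by averaging goes back at least to D. Kazhdan \cite{K} and Johnson \cite{J2}. The formula closest to ours is in the proof of Kazhdan's theorem given by M. Burger, N. Ozawa and A. Thom \cite{BOT}, after A.I. Shtern, where a map is essentially convolved with itself and then renormalized. Here one factor is kept fixed, as in the power method of linear algebra, and this is what allows us to compare the two orbits.

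The only deep result quoted is U. Haagerup's theorem that $\N$ has a normal virtual diagonal of norm one (a norm one diagonal of $\N$, in the completely bounded sense, is also used in \cite{R}). The proof of Theorems \ref{T:R} and \ref{T:main} ends in Section \ref{Main}. Section \ref{Elem} is an optional complement, showing that for Theorem \ref{T:R} even this result can be avoided.

\section{Preliminaries}\label{Pre}

A subalgebra of $\BH$ is called unital if it contains the identity operator $1$ of $H$, and von Neumann algebras are unital in this sense. \emph{Normal} means $w^*$-continuous, and $\BH_*$ is the space of normal functionals on $\BH$. We write $\id_\A$, or simply $\id$, for the inclusion of $\A$ into $\BH$. A von Neumann algebra $\N\subset\BH$ is injective if it is the range of a projection of norm one defined on $\BH$.

\subsection{Near inclusions}
For subspaces $\E,\F$ of $\BH$ and $\gamma\geq0$, the notation $\E\subseteq^\gamma\F$ means that each $x$ in the unit ball of $\E$ satisfies $\Vert x-y\Vert\leq\gamma$ for some $y\in\F$. The notation $\E\subset^1\F$ means that $\E\subseteq^\alpha\F$ for some $\alpha<1$. If $\E$ and $\F$ are $w^*$-closed, then distances to their unit balls are attained, so $\E\subseteq^\gamma\F$ and $\F\subseteq^\gamma\E$ with $\gamma=d(\E,\F)$.

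\subsection{Normal parts}\label{Pre:n}
Let $\N$ be a von Neumann algebra. There is a central projection $z\in\N^{**}$ such that $\varphi\mapsto z\varphi$ is a contractive projection of $\N^*$ onto $\N_*$ (Theorem III.2.14 in \cite{Ta}). As in \cite{T2}, the \emph{normal part} $f^\n$ of a bounded linear map $f:\N\to\BH$ is the normal map defined by
$$\omega\circ f^\n=z(\omega\circ f),\qquad\omega\in\BH_*.$$
The operation $f\mapsto f^\n$ is linear, contractive, and fixes normal maps. If $f$ takes its values in a $w^*$-closed subspace, then so does $f^\n$, because $\omega\circ f=0$ implies $\omega\circ f^\n=0$.

\subsection{Normal virtual diagonals and convolution}
Let $\A\subset\BH$ be a unital $w^*$-closed algebra. A \emph{normal virtual diagonal} for $\A$ is a bounded functional $u$, written $F\mapsto\int F(a,b)\,du$, on the space of bounded separately normal bilinear forms $F$ on $\A\times\A$, such that
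\begin{enumerate}[(C1)]
\item $\int F(xa,b)\,du=\int F(a,bx)\,du$ for all such $F$ and all $x\in\A$,
\item $\int\omega(ab)\,du=\omega(1)$ for all $\omega\in\BH_*$.
\end{enumerate}
This is the definition used in \cite{R}, in the integral notation of \cite{E}. By (C2), $\Vert u\Vert\geq1$.

\begin{theorem}[U. Haagerup \cite{H}, see also \cite{E}]\label{T:H}
Every injective von Neumann algebra has a normal virtual diagonal of norm one.
\end{theorem}

Given a normal virtual diagonal $u$ for $\A$, we extend it by the Hahn--Banach theorem, with the same norm, to \emph{all} bounded bilinear forms. Any extension will do, since (C1) will be applied only to separately normal forms. For bounded linear maps $f,g:\A\to\BH$, define the linear map $f*g:\A\to\BH$ by
\begin{equation}\label{conv}
\omega\big((f*g)(x)\big)=\int\omega\big(f(xa)g(b)\big)\,du,\qquad\omega\in\BH_*.
\end{equation}
This operation is bilinear, $\Vert f*g\Vert\leq\Vert u\Vert\Vert f\Vert\Vert g\Vert$, and $(\id*\id)(1)=1$ by (C2).

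\begin{lemma}\label{L:conv}
Let $f,g:\A\to\BH$ be bounded linear maps and let $x\in\A$.
\begin{enumerate}[(i)]
\item If $f$ and $g$ take their values in a $w^*$-closed algebra, then so does $f*g$.
\item If $f$ is a homomorphism, then $(f*g)(x)=f(x)\,(f*g)(1)$.
\item If $f$ is normal and $g$ is a normal homomorphism, then $(f*g)(x)=(f*g)(1)\,g(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the integral in \eqref{conv} is zero whenever $\omega$ vanishes on the algebra. For (ii), write $f(xa)=f(x)f(a)$ and use \eqref{conv} at the point $1$ with the normal functional $\omega(f(x)\,\cdot\,)$. For (iii), the form $\omega(f(a)g(b))$ is separately normal, so (C1) gives
$$\int\omega\big(f(xa)g(b)\big)\,du=\int\omega\big(f(a)g(b)g(x)\big)\,du=\omega\big((f*g)(1)\,g(x)\big).$$
\end{proof}

\section{A contraction with two invariant sets}\label{Fix}

If $f$ is a map into $\BH$ and $s\in\BH$, we denote by $f\cdot s$ the map $x\mapsto f(x)s$.

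\begin{proposition}\label{P}
Let $\A,\B\subset\BH$ be unital $w^*$-closed algebras, where $\A$ has a normal virtual diagonal of norm one. Let $V:\A\to\B$ be a normal linear map with $\Vert V-\id\Vert\leq\varepsilon\leq1/15$.

Then there are a homomorphism $\pi:\A\to\B$ and an invertible $S$ in the $w^*$-closed algebra generated by $\A\cup\B$ such that $\pi(x)=S^{-1}xS$ for all $x\in\A$, and
$$\Vert S-1\Vert\leq\Vert\pi-\id\Vert\leq\tfrac{15}{4}\varepsilon.$$
\end{proposition}

\begin{proof}
For a bounded linear map $h:\A\to\BH$, put $s_h=(V*h)(1)$. Let $\theta=V-\id$. By Lemma \ref{L:conv}(ii) applied to $\id$, we have $(V*h)(x)-xs_h=(\theta*h)(x)-x(\theta*h)(1)$. Hence
\begin{equation}\label{e1}
\Vert V*h-\id\cdot s_h\Vert\leq2\varepsilon\Vert h\Vert.
\end{equation}

Let $\X$ be the complete metric space of all bounded linear maps $f:\A\to\BH$ with $\Vert f-\id\Vert\leq1/4$. For $f\in\X$,
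\begin{equation}\label{e2}
\Vert s_f-1\Vert\leq\Vert\theta*f\Vert+\Vert\id*(f-\id)\Vert\leq\tfrac1{15}\cdot\tfrac54+\tfrac14=\tfrac13.
\end{equation}
Thus $s_f$ is invertible, $\Vert s_f^{-1}\Vert\leq3/2$, and we may define
$$\Phi(f)=(V*f)\cdot s_f^{-1}.$$
By \eqref{e1}, $\Phi$ maps $\X$ into itself:
\begin{equation}\label{e3}
\Vert\Phi(f)-\id\Vert\leq2\varepsilon\cdot\tfrac54\cdot\tfrac32=\tfrac{15}4\varepsilon\leq\tfrac14.
\end{equation}
Let $f,g\in\X$ and $h=f-g$. Since $s_f=s_g+s_h$,
$$\big(\Phi(f)-\Phi(g)\big)\cdot s_f=(V*h-\id\cdot s_h)-(\Phi(g)-\id)\cdot s_h.$$
Using \eqref{e1}, \eqref{e3} and $\Vert s_h\Vert\leq\frac{16}{15}\Vert h\Vert$, we obtain
\begin{equation}\label{e4}
\Vert\Phi(f)-\Phi(g)\Vert\leq\tfrac32\big(\tfrac2{15}+\tfrac14\cdot\tfrac{16}{15}\big)\Vert h\Vert=\tfrac35\Vert f-g\Vert.
\end{equation}
So $\Phi$ has a unique fixed point $\pi$, to which all its orbits converge. In particular, $\pi$ belongs to every nonempty closed $\Phi$-invariant subset of $\X$. Here are two such subsets.
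\begin{itemize}
\item \emph{The maps in $\X$ with values in $\B$.} This set is closed and contains $V$. If $f$ belongs to it, then $V*f$ takes its values in $\B$ by Lemma \ref{L:conv}(i), and $s_f^{-1}=\sum_{k\geq0}(1-s_f)^k\in\B$. So $\Phi(f)$ takes its values in $\B$.
\item \emph{The normal homomorphisms in $\X$.} This set contains $\id$, and it is closed because normality and multiplicativity pass to norm limits. If $f$ belongs to it, then $\Phi(f)(x)=s_ff(x)s_f^{-1}$ by Lemma \ref{L:conv}(iii). So $\Phi(f)$ is a normal homomorphism.
\end{itemize}
Therefore $\pi$ is a normal homomorphism from $\A$ into $\B$, and $\Vert\pi-\id\Vert\leq\frac{15}4\varepsilon$ by \eqref{e3}.

Finally, let $S=(\id*\pi)(1)$. Then $\Vert S-1\Vert\leq\Vert\pi-\id\Vert<1$, so $S$ is invertible. By Lemma \ref{L:conv}, $S$ lies in the required algebra and $xS=(\id*\pi)(x)=S\pi(x)$ for all $x\in\A$.
\end{proof}

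\section{Proof of the main Theorems}\label{Main}

Let $\M,\N,\gamma$ be as in Theorem \ref{T:main}. Fix a projection $P$ of norm one from $\BH$ onto $\N$, and let $T:\M\to\N$ be its restriction.

\begin{lemma}\label{L:V}
The map $T$ is bijective, with $\Vert T^{-1}\Vert\leq1/(1-2\gamma)$, and the normal map $V=(T^{-1})^\n:\N\to\M$ satisfies $\Vert V-\id_\N\Vert\leq2\gamma/(1-2\gamma)$.
\end{lemma}

\begin{proof}
For $x\in\M$ and $y\in\N$ we have $T(x)-x=P(x-y)-(x-y)$, so $\Vert T-\id_\M\Vert\leq2\gamma$. Hence $\Vert T(x)\Vert\geq(1-2\gamma)\Vert x\Vert$, and $T$ is injective with closed range. Choose $\alpha<1$ with $\N\subseteq^\alpha\M$. As $\Vert y-T(x)\Vert=\Vert P(y-x)\Vert\leq\Vert y-x\Vert$, we get $\N\subseteq^\alpha T(\M)$, so $T(\M)=\N$ by Riesz's lemma. By Subsection \ref{Pre:n}, $V$ takes its values in $\M$ and
$$\Vert V-\id_\N\Vert\leq\Vert T^{-1}-\id_\N\Vert\leq\Vert\id_\M-T\Vert\,\Vert T^{-1}\Vert\leq\frac{2\gamma}{1-2\gamma}.$$
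\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, and hence of Theorem \ref{T:R}]
Since $\gamma\leq1/32$, Lemma \ref{L:V} gives $\Vert V-\id_\N\Vert\leq\frac{32}{15}\gamma\leq\frac1{15}$. By Theorem \ref{T:H}, Proposition \ref{P} applies with $\A=\N$, $\B=\M$ and $\varepsilon=\frac{32}{15}\gamma$. We obtain an invertible $S$ in the $w^*$-closed algebra generated by $\M\cup\N$ such that $\pi(x)=S^{-1}xS$ maps $\N$ into $\M$, and
$$\Vert S-1\Vert\leq\Vert\pi-\id_\N\Vert\leq8\gamma.$$
Now $T\pi-\id_\N=P(\pi-\id_\N)$ has norm less than $1$, so $T\pi$ is a bijection of $\N$. As $T$ is bijective, $\pi(\N)=\M$. In other words, $S\M S^{-1}=\N$.
\end{proof}

\section{Avoiding Haagerup's theorem}\label{Elem}

If $\M$ has a normal virtual diagonal $u$, one can convolve on $\M$ instead of $\N$. Let $K=\Vert u\Vert$ and keep the notation of Section \ref{Main}. Assuming only that $K\gamma\leq1/45$, we shall obtain the conclusion of Theorem \ref{T:R} with $\Vert S-1\Vert\leq4K\gamma$, without using Theorem \ref{T:H}. One additional estimate is needed to make the dependence on $K$ linear.

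Since $TV-\id_\N=P(V-\id_\N)$ has norm less than $1$, the map $V$ is bijective. It is the adjoint of an isomorphism between the preduals, so $L=V^{-1}:\M\to\N$ is normal. By Lemma \ref{L:V},
$$\Vert L\Vert\leq\frac{1-2\gamma}{1-4\gamma},\qquad\Vert L-\id_\M\Vert\leq\frac{2\gamma}{1-4\gamma}\leq3\gamma.$$
Write $f^\vee(x,y)=f(xy)-f(x)f(y)$. We claim that $\Vert L^\vee\Vert\leq3\gamma^2$.

Let $x,y$ be in the unit ball of $\M$, and choose $x'\in\N$ with $\Vert x-x'\Vert\leq\gamma$. A projection of norm one onto $\N$ is an $\N$-bimodule map \cite{T1}, so
$$T^\vee(x,y)=P\big((x-x')(y-T(y))\big),$$
whence $\Vert T^\vee\Vert\leq2\gamma^2$. We pass from $T$ to $L$ by two inversions and one normal part. For a linear bijection $f$ between algebras,
$$(f^{-1})^\vee(x,y)=-f^{-1}\big(f^\vee(f^{-1}(x),f^{-1}(y))\big).$$
For a bounded map $f:\N\to\BH$ with normal extension $\tilde f$ to $\N^{**}$, we have $f^\n(x)=\tilde f(zx)$, so $(f^\n)^\vee(x,y)=\tilde f^\vee(zx,zy)$. Moreover $\Vert\tilde f^\vee\Vert=\Vert f^\vee\Vert$, by separate normality and Goldstine's theorem. Altogether,
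$$\Vert L^\vee\Vert\leq\Vert L\Vert^3\Vert T^{-1}\Vert^3\Vert T^\vee\Vert\leq\frac{2\gamma^2}{(1-4\gamma)^3}\leq3\gamma^2,$$
as claimed.

Now follow the proof of Proposition \ref{P} with $\A=\M$, $\B=\N$, with $L$ in place of $V$, and with $\X$ the ball of radius $1/(4K)$ around $\id=\id_\M$. Each convolution costs a factor $K$. As $K\Vert L-\id\Vert\leq1/15$, the estimates \eqref{e1} (with $\varepsilon=1/15$) and \eqref{e2} still hold. To replace \eqref{e3}, note that
$$\omega\big((L*f)(x)-L(x)s_f\big)=\int\omega\big(L^\vee(x,a)f(b)\big)\,du.$$
For $f\in\X$, this gives $\Vert\Phi(f)-L\Vert\leq3K\gamma^2\cdot\frac54\cdot\frac32\leq\gamma$, and so
$$\Vert\Phi(f)-\id\Vert\leq4\gamma\leq\frac1{4K}.$$
The estimate \eqref{e4} is unchanged, since $\Vert\Phi(g)-\id\Vert\,\Vert s_h\Vert\leq\frac1{4K}\cdot\frac{16}{15}K\Vert h\Vert$. The same two invariant sets show that the fixed point is a normal homomorphism $\pi:\M\to\N$, and $\Vert\pi-\id\Vert\leq4\gamma$.

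Put $S=(\pi*\id)(1)$. Then $\Vert S-1\Vert\leq4K\gamma<1$. By Lemma \ref{L:conv}, $S$ lies in the $w^*$-closed algebra generated by $\M\cup\N$, and $\pi(x)S=Sx$ for $x\in\M$. Finally,
$$\Vert\pi V-\id_\N\Vert\leq4\gamma\Vert V\Vert+\Vert V-\id_\N\Vert\leq\frac{6\gamma}{1-2\gamma}<1,$$
so $\pi$ is onto and $S\M S^{-1}=\N$. \qed

\begin{thebibliography}{99}

\bibitem{BOT} M. Burger, N. Ozawa, A. Thom, \textit{On Ulam stability}. Israel J. Math. 193 (2013), 109--129.

\bibitem{C1} E. Christensen, \textit{Perturbations of operator algebras}. Invent. Math. 43 (1977), 1--13.

\bibitem{C2} E. Christensen, \textit{Near inclusions of $C^*$-algebras}. Acta Math. 144 (1980), 249--265.

\bibitem{D} L. Dickson, \textit{Topics regarding close operator algebras}. PhD thesis, University of Glasgow, 2014.

\bibitem{E} E.G. Effros, \textit{Amenability and virtual diagonals for von Neumann algebras}. J. Funct. Anal. 78 (1988), 137--153.

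\bibitem{H} U. Haagerup, \textit{All nuclear $C^*$-algebras are amenable}. Invent. Math. 74 (1983), 305--319.

\bibitem{J1} B.E. Johnson, \textit{Perturbations of Banach algebras}. Proc. London Math. Soc. (3) 34 (1977), 439--458.

\bibitem{J2} B.E. Johnson, \textit{Approximately multiplicative maps between Banach algebras}. J. London Math. Soc. (2) 37 (1988), 294--316.

\bibitem{KK} R.V. Kadison, D. Kastler, \textit{Perturbations of von Neumann algebras. I. Stability of type}. Amer. J. Math. 94 (1972), 38--54.

\bibitem{K} D. Kazhdan, \textit{On $\varepsilon$-representations}. Israel J. Math. 43 (1982), 315--323.

\bibitem{O} OpenAI, \textit{Universal strong Kadison--Kastler stability}. Preprint, September 2026, github.com/openai/math.

\bibitem{R0} J. Roydor, \textit{Near inclusions of amenable operator algebras}. arXiv:1103.5225.

\bibitem{R} J. Roydor, \textit{Dual operator algebras close to injective von Neumann algebras}. Pacific J. Math. 293 (2018), 407--426. Statements and numbering refer to the 2011 preprint arXiv:1104.0517.

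\bibitem{Ta} M. Takesaki, \textit{Theory of operator algebras I}. Springer-Verlag, New York, 1979.

\bibitem{T1} J. Tomiyama, \textit{On the projection of norm one in $W^*$-algebras}. Proc. Japan Acad. 33 (1957), 608--612.

\bibitem{T2} J. Tomiyama, \textit{On the projection of norm one in $W^*$-algebras. III}. T\^ohoku Math. J. (2) 11 (1959), 125--129.

\end{thebibliography}

\end{document}
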